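\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\shN}{\mathscr{N}}
\newcommand{\shG}{\mathscr{G}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ra}{\rightarrow}
\newcommand{\dashra}{\dashrightarrow}
\newcommand{\quadand}{\quad\text{and}\quad}

\begin{document}

\title[Rationality over separably closed fields]
{Rationality and geometric rationality for threefolds over separably closed fields}
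\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14E08, 14M20, 14J30, 14G17, 14H40, 14A20}

\begin{abstract}
By a theorem of Coombes, smooth proper geometrically rational surfaces over
separably closed fields are rational. We show that this fails in dimension three.
Over every imperfect separably closed field of characteristic two, we construct a
smooth proper three-dimensional algebraic space that is geometrically rational and
unirational, but not rational. It is a small resolution of a cubic threefold with
one node, whose residue field is inseparable. The obstruction is a hyperelliptic
curve of genus three that cannot be defined over the ground field.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $F$ be a separably closed ground field, with algebraic closure $k$, and let $X$
be a geometrically integral scheme or algebraic space that is proper over $F$.
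We call $X$ \emph{rational} if its function field is purely transcendental over $F$,
and \emph{geometrically rational} if $X_k=X\otimes_Fk$ is rational over $k$.
There is no Galois action here, so any difference between the two notions is
caused by inseparability alone.

For regular schemes the difference is large. Extending an example of Koll\'ar
\cite{Kollar}, Oguiso and Schr\"oer \cite{OS} gave regular, geometrically rational
hypersurfaces that have Zariski dense rational points and are not even unirational.
These hypersurfaces fail to be smooth along a divisor. One would like to know whether
inseparability can still obstruct parametrizations when $X$ is smooth.

In dimension at most two it cannot. Smooth proper algebraic spaces of these dimensions
are projective, and Coombes \cite{Coombes} proved that a smooth projective geometrically
rational surface over a separably closed field is rational.
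Benoist and Wittenberg \cite{BW2} found the first smooth projective varieties
with a rational point that are irrational and become rational over a purely
inseparable extension. Their examples are intersections of two quadrics in $\PP^5$,
and these also become rational over a separable extension. They left open whether
a smooth projective example exists over a separably closed field
(\cite{BW2}, item (v) in the remarks after Theorem 4.14).

We show that \emph{smooth proper examples exist in dimension three}, which is the
smallest dimension possible.

\begin{maintheorem}
{\rm (see Thm.\ \ref{main} and Prop.\ \ref{example})}
Let $F$ be a separably closed field of characteristic two, and let $t\in F$ be a
non-square. Then the cubic threefold $X\subset\PP^4$ with equation
\begin{equation}
\label{explicit}
u(x^2+ty^2+u^2)+xvw+y(u^2+uv+uw+v^2+w^2)=0
\end{equation}
admits a small resolution $X'\ra X$ for which the following holds:
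\begin{enumerate}
\item The algebraic space $X'$ is smooth and proper over $F$.
\item There is a separable dominant rational map $\PP^3\dashra X'$ of degree two.
\item The space $X'$ becomes rational over $F(\sqrt{t})$.
\item It remains irrational over every extension of $F$ in which $t$ is not a square.
In particular, $X'$ is not rational over $F$.
\end{enumerate}
\end{maintheorem}

Let us state the limits of this result. The space $X'$ is not a scheme
(Proposition \ref{not projective}), so the theorem answers the question of Benoist and
Wittenberg for smooth proper algebraic spaces, and not in its projective form.
It concerns characteristic two only, and we do not decide whether $X'$ is stably rational.

The cubic $X$ has a single node, with residue field $F(\sqrt t)$. It may be regarded as
a cubic with two conjugate nodes that have become infinitely near. Singular cubics whose
nodes are permuted by complex conjugation or by a finite group were studied by
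Cheltsov, Tschinkel and Zhang \cite{CTZ1}, \cite{CTZ2}. In our situation, a
small resolution is smooth over $F$, even though its exceptional curve is geometrically
non-reduced. Over $k$, projection from the node is a birational map to $\PP^3$, and its
inverse blows up a hyperelliptic curve $C$ of genus three. This curve has four
branch points, and their cross-ratio does not lie in $F$.

Irrationality then follows from a criterion in the style of Clemens and Griffiths
\cite{CG}. It uses a pairing on the Grothendieck group $K_0(C\times X'_k)$ with values
in the endomorphism ring of the Jacobian of $C$, which we define in Section \ref{Generalities}.

\begin{maintheorem}
{\rm (see Thm.\ \ref{criterion})}
Let $X'$ be a smooth proper three-dimensional algebraic space that is rational over a
separably closed field $F$. Let $C$ be a smooth projective connected curve of genus at least two
over $k$. If $\langle\xi,\xi\rangle=-\id$ for some $\xi\in K_0(C\times X'_k)$,
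then $C$ can be defined over $F$.
\end{maintheorem}

This is close to Theorem C in \cite{BW2}, which treats smooth projective threefolds and
extends \cite{BW1} to imperfect fields. Two ideas come from there: working with perfect
complexes, and showing that non-smooth centers of blowing-ups do not contribute.
Our version needs no intermediate Jacobian over $F$, and therefore applies to algebraic spaces.
Torelli's Theorem suggests that the conclusion of the criterion should hold automatically.
However, Landesman \cite{Landesman} showed that in characteristic two, and only there,
the Torelli map is inseparable on the hyperelliptic locus in genus at least three.
This fact led us to the example, although the proofs do not use it.

\medskip
Section \ref{Generalities} introduces the pairing and computes its behavior under
blowing-ups. The criterion is proved in Section \ref{Criterion}.
In Section \ref{Cubic} we describe a family of cubic threefolds containing \eqref{explicit}
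and construct their small resolutions. Section \ref{Curve} treats the curve $C$ and
contains the proof of the main result.

\section{Generalities}
\label{Generalities}

In this section $k$ is an algebraically closed field, and products are formed over $k$.
We fix a smooth projective connected curve $C$ of genus at least two, with Jacobian $J$.

Let $D$ be another smooth projective connected curve, with Jacobian $J_D$.
An invertible sheaf $\shL$ on $C\times D$ gives a morphism $C\ra\Pic_D$, and hence a homomorphism
$f_\shL:J\ra J_D$. We use the following classical facts on correspondences
(see \cite{Milne}, Section 6, and \cite{Fulton}, Section 16.1).
The map $\shL\mapsto f_\shL$ is additive, vanishes on sheaves coming from either factor,
and is compatible with composition of correspondences. Interchanging the factors
replaces $f=f_\shL$ by its adjoint $f^\dagger:J_D\ra J$ with respect to the principal
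polarizations. The diagonal $\Delta\subset C\times C$ gives the identity.

\begin{lemma}
\label{positivity}
Let $f_i:J\ra J_{D_i}$ be finitely many homomorphisms to Jacobians, and suppose that
$\sum m_if_i^\dagger f_i=\id$ for some integers $m_i\geq 1$. Then there is an index $i$ such that
$m_i=1$ and $f_i$ is an isomorphism of principally polarized abelian varieties.
\end{lemma}

\begin{proof}
Put $a_i=m_if_i^\dagger f_i$. Under the identification of symmetric endomorphisms with
N\'eron--Severi classes, $a_i$ corresponds to $m_i$ times the pull-back of the theta divisor.
So both $a_i$ and $\id-a_i=\sum_{j\neq i}a_j$ correspond to nef classes.
Their characteristic polynomials thus have only non-negative real roots
(\cite{Mumford}, Section 21). Hence the roots for $a_i$ lie in $[0,1]$.
The product of the non-zero roots is an integer, so each root is $0$ or $1$.
The symmetric endomorphism $a_i^2-a_i$ is therefore nilpotent, and it vanishes by
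positivity of the Rosati involution.

A symmetric idempotent decomposes a principally polarized abelian variety as a product.
The theta divisor of a Jacobian is irreducible, so $a_i\in\{0,\id\}$.
Choose $i$ with $a_i=\id$. Taking degrees gives $m_i=1$, whence $f_i^\dagger f_i=\id$.
Now $f_if_i^\dagger$ is a non-zero symmetric idempotent of $J_{D_i}$, so it is the identity as well.
\end{proof}

Write $K_0$ for the Grothendieck group of perfect complexes. Products, pull-backs and
push-forwards of classes are understood in the derived sense, and we suppress the factor $C$ in
the notation for morphisms. Let $S$ be a proper algebraic space over $k$.
For $\xi,\eta\in K_0(C\times S)$, the projections from $C\times C\times S$ yield an invertible sheaf
\begin{equation}
\label{determinant}
\det\,\pr_{12*}\bigl(\pr_{13}^*\xi\cdot\pr_{23}^*\eta\bigr)
\end{equation}
on $C\times C$. We write $\langle\xi,\eta\rangle\in\End(J)$ for the resulting endomorphism.
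This is a biadditive pairing with values in a torsion-free group.

Let us call a class in $K_0(C\times S)$ \emph{decomposable} if it is a sum of external products
of classes from $K_0(C)$ and $K_0(S)$. If $S$ is a projective space or a smooth projective rational
surface, then every class is decomposable, by the formulas for the $K$-theory of
projective bundles and blowing-ups.

\begin{lemma}
\label{formal}
The pairing has the following properties:
\begin{enumerate}
\item If a non-zero multiple of $\xi$ is decomposable, then
$\langle\xi,\eta\rangle=\langle\eta,\xi\rangle=0$ for all $\eta$.
\item If $h:S'\ra S$ is proper with $Rh_*\O_{S'}=\O_S$, then
$\langle h^*\xi,h^*\eta\rangle=\langle\xi,\eta\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
If one of the arguments is an external product, then so is the push-forward in \eqref{determinant}.
Its determinant is then a tensor product of sheaves coming from the two factors. This gives (i).
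Assertion (ii) follows from the projection formula.
\end{proof}

Let $Z$ be an irreducible proper $k$-scheme of dimension one, possibly non-reduced.
Its \emph{multiplicity} $m$ is the length of the local ring at the generic point.
Let $\nu:D\ra Z$ be the normalization of its reduction. For $\zeta\in K_0(C\times Z)$ we write
$f_\zeta:J\ra J_D$ for the homomorphism given by the invertible sheaf $\nu^*\det\zeta$.

\begin{lemma}
\label{curves}
In this situation we have $\langle\zeta,\zeta'\rangle=m\,f_{\zeta'}^\dagger f_\zeta$.
For a proper scheme of dimension zero, the pairing vanishes.
\end{lemma}

\begin{proof}
Insert into \eqref{determinant} a third factor $\pr_3^*\shG$, where $\shG$ is a coherent sheaf
on $Z$. The resulting endomorphism is additive in $\shG$ for short exact sequences.
It vanishes if $\shG$ is the residue field of a closed point, because the push-forward is then an
external product. This settles dimension zero. In dimension one, the class of $\O_Z$ differs from
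$m[\nu_*\O_D]$ by classes of closed points. So we may assume that $Z=D$.

We now compute the first Chern class of \eqref{determinant} modulo torsion, by
Grothendieck--Riemann--Roch. All terms come from one of the factors of $C\times C$, except for
$$
\pr_{12*}\bigl(\pr_{13}^*c_1(\zeta)\cdot\pr_{23}^*c_1(\zeta')\bigr).
$$
This is the correspondence $c_1(\zeta)$ followed by the transpose of $c_1(\zeta')$.
\end{proof}

Next, let $S$ be a projective $k$-scheme of pure dimension three. Let $Z\subset S$ be an irreducible,
regularly embedded closed subscheme of codimension $c\in\{2,3\}$. Write $b:S'\ra S$ for the
blowing-up, $j:P\ra S'$ for the inclusion of the exceptional divisor, and $q:P\ra Z$ for the projection.
We have $\O_P(1)=\O_{S'}(-P)|P$. For $\zeta\in K_0(C\times Z)$ and $1\leq i\leq c-1$, put
$$
\psi_i(\zeta)=j_*\bigl(q^*\zeta\cdot\O_P(-i)\bigr)\in K_0(C\times S').
$$

\begin{proposition}
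\label{blowing-up}
For each $\xi'\in K_0(C\times S')$ there is a class $\xi\in K_0(C\times S)$ such that the following holds:
\begin{enumerate}
\item If $c=3$, then $\langle\xi',\xi'\rangle=\langle\xi,\xi\rangle$.
\item If $c=2$, then $\langle\xi',\xi'\rangle=\langle\xi,\xi\rangle-m\,f_\zeta^\dagger f_\zeta$
for some $\zeta\in K_0(C\times Z)$.
\end{enumerate}
Moreover, for $c=2$ we have $\langle\psi_1(\zeta),\psi_1(\zeta)\rangle=-m\,f_\zeta^\dagger f_\zeta$ for every $\zeta$.
\end{proposition}

\begin{proof}
Thomason's formula for the blowing-up of a regular embedding (\cite{Thomason}, Th\'eor\`eme 2.1)
allows us to write
$$
\xi'=b^*\xi+\sum_{i=1}^{c-1}\psi_i(\zeta_i).
$$
Since $Rb_*\O_{S'}=\O_S$, we have $\langle b^*\xi,b^*\xi\rangle=\langle\xi,\xi\rangle$.
Since $Rq_*\O_P(-i)=0$ for $1\leq i\leq c-1$, the projection formula shows that $b^*\xi$ pairs to
zero with each $\psi_i(\zeta_i)$, in either order.

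For the Cartier divisor $P$ we have $j^*j_*\beta=\beta\cdot(1-\O_P(1))$.
The projection formula thus gives
$$
\langle\psi_i(\zeta),\psi_l(\zeta')\rangle=
\bigl\langle\zeta,\ \zeta'\cdot q_*\bigl(\O_P(-i-l)-\O_P(1-i-l)\bigr)\bigr\rangle,
$$
where the right-hand side is formed on $Z$. For $c=3$ this vanishes by Lemma \ref{curves}.
For $c=2$ we have $i=l=1$, and $q_*(\O_P(-2)-\O_P(-1))=-[\shN]$ with the invertible sheaf
$\shN=R^1q_*\O_P(-2)$. Multiplying $\zeta$ by $\shN$ does not change $f_\zeta$, so
Lemma \ref{curves} yields the remaining assertions.
\end{proof}

\section{Rationality and fields of definition}
\label{Criterion}

Let $F$ be a separably closed field of arbitrary characteristic, with algebraic closure $k$.
As before, $C$ is a smooth projective connected curve over $k$ of genus at least two.
We say that $C$ \emph{can be defined over $F$} if $C\simeq Z_k$ for some smooth projective curve $Z$ over $F$.

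We need two results on regular schemes. The first is principalization in dimension three
(Cossart and Piltant \cite{CP}, Proposition 4.4): a non-zero coherent ideal on a regular
integral excellent threefold becomes invertible after a finite sequence of blowing-ups with
regular integral centers. The second is due to Chatzistamatiou and R\"ulling
(\cite{CR}, Theorem 1.1): a projective birational morphism $h:S'\ra S$ between
regular excellent schemes satisfies
\begin{equation}
\label{vanishing}
Rh_*\O_{S'}=\O_S.
\end{equation}
This statement is \'etale local on $S$, so it also holds if $S$ is a smooth algebraic space over a field.

\begin{theorem}
\label{criterion}
Let $X'$ be a connected three-dimensional algebraic space that is smooth and proper over $F$.
Suppose that $\langle\xi,\xi\rangle=-\id$ for some $\xi\in K_0(C\times X'_k)$.
If $X'$ is rational over $F$, then $C$ can be defined over $F$.
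\end{theorem}

\begin{proof}
By Chow's Lemma (\cite{Knutson}, Chapter IV, Theorem 3.1) there is a birational morphism
$X''\ra X'$ from an integral projective scheme. Choose a birational map $\PP^3\dashra X''$ over $F$,
and principalize its base ideal. This gives a sequence
$$
Y=Y_n\ra Y_{n-1}\ra\ldots\ra Y_0=\PP^3
$$
of blowing-ups with regular integral centers $Z_i\subset Y_i$ of dimension at most one, together with
a birational morphism $g:Y\ra X'$. The scheme $Y$ is regular and $g$ is projective.
So \eqref{vanishing} holds for $g$, and by flat base-change also for $g_k$.
Lemma \ref{formal} gives $\langle g_k^*\xi,g_k^*\xi\rangle=-\id$.

The schemes $Y_{i,k}$ may be singular and the $Z_{i,k}$ may be non-reduced.
Nevertheless, $Z_{i,k}\subset Y_{i,k}$ is a regular embedding with blowing-up $Y_{i+1,k}$, and
$Z_{i,k}$ is irreducible because $F\subset k$ is purely inseparable.
We may therefore apply Proposition \ref{blowing-up} repeatedly. The pairing vanishes for $\PP^3_k$,
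and we arrive at
$$
\id=\sum m_i\,f_{\zeta_i}^\dagger f_{\zeta_i}.
$$
Here the sum runs over the one-dimensional centers, $m_i$ is the multiplicity of $Z_{i,k}$,
and $\zeta_i\in K_0(C\times Z_{i,k})$. By Lemma \ref{positivity}, there is a center $Z$
and a class $\zeta$ such that $Z_k$ has multiplicity one and $f=f_\zeta:J\ra J_D$ is an isomorphism
of principally polarized abelian varieties. Torelli's Theorem gives $C\simeq D$.

It remains to see that $\nu:D\ra Z_k$ is an isomorphism. The scheme $Z_k$ is Cohen--Macaulay and
generically reduced, hence reduced. The invertible sheaf $\det\zeta$ lives on $C\times Z_k$,
so it defines a morphism $Z_k\ra\Pic_C$. Up to translation, the composition
$$
D\stackrel{\nu}{\longrightarrow}Z_k\longrightarrow\Pic_C
$$
is the Abel--Jacobi embedding $D\ra J_D$ followed by the isomorphism $f^\dagger$.
Hence $\nu$ is a closed embedding. It is also surjective, and its target is reduced, so it is an isomorphism.
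Thus $Z$ is smooth over $F$, with $Z_k\simeq C$.
\end{proof}

The class $\xi$ will be obtained in the following way.

\begin{corollary}
\label{geometric criterion}
Let $X'$ be a connected three-dimensional algebraic space that is smooth and proper over $F$.
Suppose that over $k$ there are birational morphisms
$$
V\longleftarrow V_1\longleftarrow W\stackrel{\pi}{\longrightarrow}X'_k,
$$
where $V,V_1,W$ are smooth projective threefolds and $V_1\ra V$ is the blowing-up of a curve isomorphic to $C$.
Assume that $\pi$ is an open embedding on the complement of a finite union $T\subset W$ of rational surfaces.
If $C$ cannot be defined over $F$, then $X'$ is not rational over $F$.
\end{corollary}

\begin{proof}
Let $\xi_W\in K_0(C\times W)$ be the pull-back of $\psi_1(\O(\Delta))\in K_0(C\times V_1)$.
By Proposition \ref{blowing-up}, Lemma \ref{formal} and \eqref{vanishing}, we have
$\langle\xi_W,\xi_W\rangle=-\id$. Since $C\times X'_k$ is smooth, every bounded complex with
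coherent cohomology on it is perfect. So $\xi=\pi_*\xi_W$ is a class in $K_0(C\times X'_k)$.

The proper birational morphism $\pi$ is an isomorphism over the image of $W\smallsetminus T$.
Hence $\eta=\pi^*\xi-\xi_W$ is a combination of coherent sheaves supported on $C\times T$.
Let $T'$ be the disjoint union of resolutions for the components of $T$.
The morphism $C\times T'\ra C\times T$ is proper and surjective, so by induction on the dimension
of supports it induces a surjection on Grothendieck groups of coherent sheaves, after tensoring with $\QQ$.
All classes on $C\times T'$ are decomposable, and so are their images in $K_0(C\times W)$.
Thus some non-zero multiple of $\eta$ is decomposable. Lemma \ref{formal} now gives
$$
\langle\xi,\xi\rangle=\langle\pi^*\xi,\pi^*\xi\rangle=\langle\xi_W,\xi_W\rangle=-\id,
$$
and the theorem applies.
\end{proof}

\section{A cubic threefold in characteristic two}
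\label{Cubic}

From now on $F$ is a separably closed field of characteristic $p=2$, and $t\in F$ is not a square.
Put $\tau=\sqrt t\in k$ and $E=F(\tau)$. We use homogeneous coordinates $x,y,u,v,w$ on $\PP^4$, and
consider the cubic threefold $X$ defined by
\begin{equation}
\label{cubic equation}
\Phi=(x^2+ty^2)u+xA+yB+G,
\end{equation}
where $A,B\in F[u,v,w]$ are quadratic forms and $G\in F[u,v,w]$ is a cubic form.
It contains the line $L$ given by $u=v=w=0$. It is singular at the closed point $N\in L$ given by
$x^2+ty^2=0$, whose residue field is $E$. We call $X$ \emph{admissible} if the following open conditions hold:
\begin{enumerate}
\item[(a)] The conics $A=0$ and $B=0$ meet in exactly four points of $\PP^2_k$, none of which lies on the line $u=0$.
\item[(b)] The monomial $vw$ occurs in $A$ or in $B$.
\item[(c)] The scheme $X\smallsetminus\{N\}$ is smooth over $F$.
\end{enumerate}

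Over $E$ we may substitute $x=s+\tau y$. The equation then becomes
\begin{equation}
\label{linear in y}
\Phi=yQ+H,\qquad\text{where}\quad Q=\tau A+B\quadand H=s^2u+sA+G.
\end{equation}
Since $\tau\not\in F$, condition (b) means that $vw$ occurs in $Q$. Equivalently, the line $u=0$
meets the conic $Q=0$ in two distinct points.

\begin{lemma}
\label{cross-ratio}
Suppose that $X$ is admissible. Then the conic $\Gamma\subset\PP^2_k$ given by $Q=0$ is smooth.
The cross-ratio of the four points $A=B=0$ on $\Gamma\simeq\PP^1_k$ does not lie in $F$.
\end{lemma}

\begin{proof}
By (a), the scheme $A=B=0$ is \'etale over $F$, so it consists of four rational points.
No three of them are collinear. Choose coordinates $z_0,z_1,z_2$ over $F$ in which they are
$(1:0:0)$, $(0:1:0)$, $(0:0:1)$ and $(1:1:1)$. The quadratic forms vanishing there are
$$
c_0z_1z_2+c_1z_0z_2+c_2z_0z_1\qquad\text{with}\quad c_0=c_1+c_2,
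$$
and $A,B$ form a basis for this space. The coefficients $c_1,c_2$ of $Q$ thus arise from $\tau,1$
by an invertible matrix over $F$. So they are linearly independent over $F$.
In particular $c_0c_1c_2\neq0$, hence $\Gamma$ is smooth.
Projection from $(1:0:0)$ is an isomorphism $\Gamma\ra\PP^1_k$. It sends the four points to
$(c_1:c_2)$, $(1:0)$, $(0:1)$ and $(1:1)$, and we have $c_1/c_2\not\in F$.
\end{proof}

\begin{proposition}
\label{geometrically rational}
If $X$ is admissible, then it is geometrically integral, and $X\otimes_FE$ is rational.
\end{proposition}

\begin{proof}
The form $Q$ is irreducible over $k$. It does not divide $H$, as one sees from the coefficient of $s^2$.
So \eqref{linear in y} is irreducible, and it expresses $y$ as a rational function in $s,u,v,w$.
\end{proof}

\begin{proposition}
\label{example}
The cubic \eqref{explicit} is admissible, and it admits a separable dominant rational map
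$\PP^3\dashra X$ of degree two over $F$. In particular, its rational points are Zariski dense.
\end{proposition}

\begin{proof}
Here $A=vw$, $B=u^2+uv+uw+v^2+w^2$ and $G=u^3$. The two conics meet in the points
$(1:\omega:0)$ and $(1:0:\omega)$ with $\omega^2+\omega+1=0$. So (a) and (b) hold.
The partial derivatives of $\Phi$ are
$$
A,\qquad B,\qquad x^2+ty^2+u^2+y(v+w),\qquad xw+yu,\qquad xv+yu.
$$
Suppose they vanish at a point outside $L$. Then $u\neq0$, and exactly one of $v,w$ is zero.
The last two derivatives give $x=y=0$, and the third gives $u=0$, a contradiction.
On $L$ they vanish only at $N$. This proves (c).

Now set $u=1$ and project to the $(v,w)$-plane. The generic fiber is an open part of the conic
$$
x^2+ty^2+z(xA+yB)+z^2=0
$$
over $F(v,w)$, which is smooth because $B^2+tA^2\neq0$. It acquires the rational point $(x_0:0:1)$
over the separable quadratic extension defined by $x_0^2+x_0vw+1=0$.
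This extension is the purely transcendental field $F(x_0,v)$, and the assertion follows.
\end{proof}

Recall that a \emph{small resolution} has an exceptional locus of codimension at least two.
The point of the next result is that we obtain smoothness over $F$, and not just regularity.

\begin{proposition}
\label{small resolution}
Suppose that $X$ is admissible. Then there is a proper morphism $X'\ra X$ of algebraic spaces with the following properties:
\begin{enumerate}
\item It is an isomorphism over $X\smallsetminus\{N\}$, and the fiber over $N$ is $\PP^1_E$.
\item The space $X'$ is connected, three-dimensional, and smooth over $F$.
\item Let $S\ra X$ be a dominant morphism from an integral scheme, on which the ideal of $N$ becomes invertible.
Then $S\ra X$ factors through $X'$.
\end{enumerate}
\end{proposition}

\begin{proof}
On the affine chart $\AA^4$ given by $y=1$, write
$$
\Phi=ur+g_1v^2+g_2vw+g_3w^2,
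$$
where $r\equiv x^2+t$ modulo $(u,v,w)$, and $g_i\in F[x,v,w]$. The value $g_2(N)$ is the coefficient of
$vw$ in $Q$, so it is non-zero. As $E$ is separably closed, the equation
$\alpha^2+g_2\alpha+g_1g_3=0$ has a non-zero solution in the residue field of $N$.
Adjoin $\alpha$, invert $g_2\alpha$, and discard the second point over $N$ if there is one.
We obtain a separated \'etale morphism $M\ra\AA^4$ with exactly one point $N'$ over $N$,
and its residue field is $E$. Put
$$
v'=g_1v+\alpha w\quadand w'=v+(g_3/\alpha)w.
$$
This substitution has determinant $g_1g_3/\alpha+\alpha=g_2$, which is a unit. So $r,u,v',w'$
generate the ideal of $N'$. Furthermore, the preimage $U\subset M$ of $X$ is defined by
$$
\Phi=ur+v'w'=\det\begin{pmatrix}u&v'\\w'&r\end{pmatrix}.
$$
In particular, $N$ is an ordinary double point. Let $U'\subset M\times\PP^1$ be given by
\begin{equation}
\label{kernel}
\lambda u+\mu v'=0\quadand\lambda w'+\mu r=0,
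\end{equation}
where $(\lambda:\mu)$ are the coordinates on $\PP^1$. The matrix has rank one on $U\smallsetminus\{N'\}$
and vanishes at $N'$. So $U'\ra U$ is an isomorphism outside $N'$, and has fiber $\PP^1_E$ over $N'$.

By (c), we only have to check smoothness of $U'$ along this fiber. Consider the $k$-point of $M$
over $N'$, with local coordinates $s,u,v,w$. By \eqref{linear in y}, the quadratic term of $\Phi$
at this point is $Q$. Since $x^2+t=s^2$, the linear terms $\bar r,\bar v',\bar w'$ of $r,v',w'$
involve only $u,v,w$. We thus have
$$
Q=u\bar r+\bar v'\bar w'.
$$
At the point $(\lambda:\mu)$ of the fiber, the two equations \eqref{kernel} have linear terms
$\lambda u+\mu\bar v'$ and $\lambda\bar w'+\mu\bar r$. The form $Q$ vanishes wherever both of these do.
If they were linearly dependent, the conic $\Gamma$ would contain a line, contrary to Lemma \ref{cross-ratio}.
Hence $U'$ is smooth over $F$ of dimension three.

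The schemes $U$ and $X\smallsetminus\{N\}$ form an \'etale covering of $X$.
By the choice of $N'$, the complement of the diagonal in $U\times_XU$ is open and closed, and lies over
$X\smallsetminus\{N\}$. So $U'\ra U$ and the identity of $X\smallsetminus\{N\}$ carry an obvious descent datum.
It defines a proper morphism of algebraic spaces $X'\ra X$ satisfying (i) and (ii).

A factorization as in (iii) is unique if it exists, also after \'etale base-change.
It therefore suffices to construct it over $U$. On $S\times_XU$ the entries of our matrix generate an
invertible ideal. Dividing by a local generator gives a matrix that has rank one everywhere.
Its kernel defines the required morphism to $U'$.
\end{proof}

\section{The hyperelliptic curve}
\label{Curve}

We keep an admissible cubic $X$, and work over $k$ unless stated otherwise.
Projection from $N$ is a birational map from $X_k$ to the space $\PP^3_k$ with coordinates $s,u,v,w$.
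By \eqref{linear in y}, its inverse is
\begin{equation}
\label{parametrization}
(s:u:v:w)\longmapsto(H:sQ:uQ:vQ:wQ),
\end{equation}
where the first coordinate on the right is $y$. The quadric $Q=0$ in $\PP^3_k$ is the cone over
$\Gamma$ with vertex $o=(1:0:0:0)$. The cubic $H=0$ passes through $o$.

Let $V\ra\PP^3_k$ be the blowing-up of $o$, with exceptional plane $\Pi$. Near $\Pi$ we set $s=1$ and
$(u,v,w)=\epsilon\cdot(u_1,v_1,w_1)$, where one of $u_1,v_1,w_1$ equals $1$. Then $Q=\epsilon^2Q_1$
and $H=\epsilon H_1$, with
$$
Q_1=Q(u_1,v_1,w_1)\quadand H_1=u_1+\epsilon A(u_1,v_1,w_1)+\epsilon^2G(u_1,v_1,w_1).
$$
We define $C\subset V$ as the intersection of the strict transforms of the two surfaces $Q=0$ and $H=0$.

\begin{proposition}
\label{not defined}
The scheme $C$ is a smooth connected hyperelliptic curve of genus three, and it cannot be defined over $F$.
\end{proposition}

\begin{proof}
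The intersection $C\cap\Pi$ is given in $\Pi$ by $u_1=Q_1=0$, so by (b) it consists of two reduced points.
At these points $C$ is a smooth curve transversal to $\Pi$.
At every other point of $C$ we have $dQ\neq0$. If $dH=y\,dQ$ held there for some $y\in k$, then
\eqref{linear in y} would give a singular point of $X_k$ outside $L$, contradicting (c).
So $C$ is a smooth curve.

Projection from $o$ is a $\PP^1$-bundle $V\ra\PP^2_k$, and it induces a morphism $C\ra\Gamma$.
The fiber over $(u:v:w)\in\Gamma$ is the zero-scheme of the binary form
$$
us^2+As\epsilon+G\epsilon^2
$$
in $s,\epsilon$. On $\Gamma$, the equation $A=0$ defines the four reduced points $A=B=0$, and there
$u\neq0$ by (a). Hence $C\ra\Gamma$ is finite and flat of degree two, and \'etale outside these four points.
Where $u=1$, the algebra $\O_C$ has the basis $1,s$ with relation $s^2+As+G=0$, and the traces of the
basis elements are $0$ and $A$. So the image of the trace map $\O_C\ra\O_\Gamma$ is exactly the
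ideal of the four points. In particular $\O_C/\O_\Gamma$ has degree $-4$. It follows that $C$ is connected,
of genus three.

Suppose that $C\simeq Z_k$ for a smooth projective curve $Z$ over $F$.
The canonical map of $Z$ is a double covering of a smooth conic, and this conic is isomorphic to $\PP^1$
because $F$ is separably closed. By uniqueness of the hyperelliptic pencil, $Z\ra\PP^1$ becomes
isomorphic to $C\ra\Gamma$ over $k$. The image of the trace map defines a closed subscheme of $\PP^1$
whose base-change to $k$ consists of four reduced points. This subscheme is \'etale over $F$, so it consists
of four rational points. Their cross-ratio lies in $F$, which contradicts Lemma \ref{cross-ratio}.
\end{proof}

Let $V_1\ra V$ be the blowing-up of $C$. The preimage $\Pi_1\subset V_1$ of $\Pi$ is the blowing-up
of the plane in the two points $C\cap\Pi$. Let $\ell\subset\Pi_1$ be the strict transform of the line
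$u_1=0$ joining them, and let $W\ra V_1$ be the blowing-up of $\ell\simeq\PP^1_k$.
Then $W$ is a smooth projective threefold. Write $T\subset W$ for the union of the preimage of $o$
and the strict transform of the cone $Q=0$. Its components are the strict transforms of $\Pi$ and of
the cone, and a $\PP^1$-bundle over $\ell$. All three are rational surfaces.

\begin{proposition}
\label{diagram}
The rational map \eqref{parametrization} extends to a morphism $\pi:W\ra X'_k$.
It induces an isomorphism $W\smallsetminus T\ra X_k\smallsetminus L_k$.
\end{proposition}

\begin{proof}
The base ideal of \eqref{parametrization} is locally generated by $H$ and $Q$.
Away from $o$ it is the ideal of $C$, which becomes invertible on $V_1$.
Near $\Pi_1$, write $H_1=eH_2$ and $Q_1=eQ_2$, where $e$ is a local equation for the exceptional divisor
over $C$. The functions $H_2,Q_2$ have no common zero, so
$$
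(H,Q)=\epsilon e\cdot(H_2,\epsilon Q_2)=\epsilon e\cdot(H_2,\epsilon).
$$
Here $(H_2,\epsilon)$ is the ideal of $\ell$, which becomes invertible on $W$. We thus get a morphism $W\ra X_k$.

To lift it to $X'_k$ we use Proposition \ref{small resolution}. We must check that the ideal
$$
\mathfrak a=\bigl((s/y)^2,\ u/y,\ v/y,\ w/y\bigr)
$$
of $N$ becomes invertible at each point of $W$ whose image has $y\neq0$.
In an affine chart of $\PP^3_k$, put $\rho=Q/H$. If the point does not lie over $o$, choose the chart in which
one of $u,v,w$ equals $1$. Then $\rho$ is regular and generates $\mathfrak a$.
If the point lies over $o$, choose the chart $s=1$. Then $\rho=s/y=\epsilon Q_2/H_2$ is regular, and
$$
\mathfrak a=\rho\cdot(\rho,\epsilon).
$$
If $H_2$ is a unit at our point, then $\rho\in(\epsilon)$. Otherwise $Q_2$ is a unit, and
$\epsilon=\rho H_2/Q_2\in(\rho)$. In both cases $\mathfrak a$ is invertible.

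Finally, over $\PP^3_k\smallsetminus\{o\}$ the scheme $W$ is the blowing-up of the complete intersection $Q=H=0$.
The complement of the strict transform of the cone is the chart on which $y=H/Q$ is regular.
This chart is the hypersurface $yQ+H=0$ in $\PP^4_k\smallsetminus L_k$.
\end{proof}

We can now collect our results.

\begin{theorem}
\label{main}
Let $F$ be a separably closed field of characteristic two, let $t\in F$ be a non-square, and let
$X\subset\PP^4$ be an admissible cubic of the form \eqref{cubic equation}.
Then its small resolution $X'$ has the following properties:
\begin{enumerate}
\item It is a smooth proper algebraic space of dimension three over $F$.
\item It is geometrically rational, but not rational over $F$.
\item For a field extension $F\subset F'$, the base-change $X'\otimes_FF'$ is rational if and only if
$t$ is a square in $F'$.
\end{enumerate}
\end{theorem}

\begin{proof}
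Assertion (i) is contained in Proposition \ref{small resolution}, and $X'\otimes_FE$ is rational by
Proposition \ref{geometrically rational}. By Propositions \ref{not defined} and \ref{diagram}, the morphisms
$V\leftarrow V_1\leftarrow W\ra X'_k$ satisfy the assumptions of Corollary \ref{geometric criterion}.
So $X'$ is not rational over $F$, which proves (ii).

If $t$ is a square in $F'$, then $F'$ contains $E$, and the base-change is rational.
Otherwise $t$ remains a non-square in a separable closure of $F'$. The cubic stays admissible over
this field, so it is irrational there by (ii). In particular, it is irrational over $F'$.
\end{proof}

The theorem has the following consequence for families.

\begin{corollary}
Over each algebraically closed field $k_0$ of characteristic two, there is a smooth connected curve $S$
and a smooth proper morphism $\mathfrak X\ra S$ of algebraic spaces, of relative dimension three, such that
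all geometric fibers are rational, while the generic fiber is irrational over every separable extension of $k_0(S)$.
\end{corollary}

\begin{proof}
Apply the theorem to the cubic \eqref{explicit} over the separable closure of $k_0(t)$.
The space $X'$ is defined over a finite separable extension $k_0(S)$ of $k_0(t)$, and spreads out to a
smooth proper family. The birational map to $\PP^3$ over $k_0(S)(\sqrt t)$ spreads out as well.
So all geometric fibers are rational after shrinking $S$. On the other hand, $t$ is not a square in any separable
extension of $k_0(S)$.
\end{proof}

We finish by showing that our construction really leaves the category of schemes.

\begin{proposition}
\label{not projective}
The group $\Pic(X'_k)$ is generated by the pull-back of $\O_X(1)$. The algebraic space $X'$ is not a scheme.
\end{proposition}

\begin{proof}
The complement of $W\smallsetminus T=X_k\smallsetminus L_k$ in the smooth space $X'_k$ has codimension two,
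so the two Picard groups agree. The group $\Pic(W)$ is generated by the pull-back $h$ of the hyperplane class,
the two divisors over $o$, and the exceptional divisor $P$ over $C$. Modulo the divisors over $o$,
the strict transform of the cone has class $2h-P$. Hence $\Pic(W\smallsetminus T)$ is generated by $h$,
which is the restriction of $\O_X(1)$.

So every divisor on $X'_k$ has degree zero on the exceptional curve. Suppose $X'_k$ were a scheme,
and choose an affine open neighborhood of a point on this curve. Its complement would be a divisor that meets
the curve without containing it, which is impossible.
\end{proof}

We do not know whether the function field of $X$ has some other model that is smooth and projective over $F$.

\begin{thebibliography}{99}

\bibitem{BW1}
O.\ Benoist, O.\ Wittenberg:
The Clemens--Griffiths method over non-closed fields.
Algebr.\ Geom.\ 7 (2020), 696--721.

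\bibitem{BW2}
O.\ Benoist, O.\ Wittenberg:
Intermediate Jacobians and rationality over arbitrary fields.
Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ (4) 56 (2023), 1029--1084.

\bibitem{CR}
A.\ Chatzistamatiou, K.\ R\"ulling:
Vanishing of the higher direct images of the structure sheaf.
Compos.\ Math.\ 151 (2015), 2131--2144.

\bibitem{CTZ1}
I.\ Cheltsov, Y.\ Tschinkel, Z.\ Zhang:
Rationality of singular cubic threefolds over $\mathbb R$.
Preprint, arXiv:2411.14379.

\bibitem{CTZ2}
I.\ Cheltsov, Y.\ Tschinkel, Z.\ Zhang:
Equivariant geometry of singular cubic threefolds.
Forum Math.\ Sigma 13 (2025).

\bibitem{CG}
C.\ H.\ Clemens, P.\ Griffiths:
The intermediate Jacobian of the cubic threefold.
Ann.\ of Math.\ (2) 95 (1972), 281--356.

\bibitem{Coombes}
K.\ Coombes:
Every rational surface is separably split.
Comment.\ Math.\ Helv.\ 63 (1988), 305--311.

\bibitem{CP}
V.\ Cossart, O.\ Piltant:
Resolution of singularities of threefolds in positive characteristic I.
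J.\ Algebra 320 (2008), 1051--1082.

\bibitem{Fulton}
W.\ Fulton:
Intersection theory. Second edition.
Springer, Berlin, 1998.

\bibitem{Knutson}
D.\ Knutson:
Algebraic spaces.
Lecture Notes in Math.\ 203. Springer, Berlin, 1971.

\bibitem{Kollar}
J.\ Koll\'ar:
Unirationality of cubic hypersurfaces.
J.\ Inst.\ Math.\ Jussieu 1 (2002), 467--476.

\bibitem{Landesman}
A.\ Landesman:
The Torelli map restricted to the hyperelliptic locus.
Trans.\ Amer.\ Math.\ Soc.\ Ser.\ B 8 (2021), 354--378.

\bibitem{Milne}
J.\ Milne:
Jacobian varieties.
In: G.\ Cornell, J.\ Silverman (eds.), Arithmetic geometry, pp.\ 167--212.
Springer, New York, 1986.

\bibitem{Mumford}
D.\ Mumford:
Abelian varieties.
Oxford University Press, London, 1970.

\bibitem{OS}
K.\ Oguiso, S.\ Schr\"oer:
Unirationality and geometric unirationality for hypersurfaces in positive characteristics.
arXiv:2002.09228.

\bibitem{Thomason}
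R.\ Thomason:
Les $K$-groupes d'un sch\'ema \'eclat\'e et une formule d'intersection exc\'edentaire.
Invent.\ Math.\ 112 (1993), 195--215.

\end{thebibliography}

\end{document}
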